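\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hst}{\mathit{Hst}}
\newcommand{\MP}{\mathit{MP}}

\begin{document}

\title{Checking Dynamic Controllability of Temporal Networks\\ with Uncertainty via Contraction\\[2pt]
{\large An $O(mn+kn\log n)$ Time Algorithm and Linear-Size Strategies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Simple Temporal Network with Uncertainty (STNU) is a system of difference constraints in which the durations of some activities, called contingent links, are chosen by Nature and observed during execution. The central question about an STNU is whether it is dynamically controllable. For $n$ events, $m$ constraints and $k$ links, the best known time bound has been $O(mn+k^2n+kn\log n)$. When $k=\Theta(n)$, this is cubic even for sparse networks. We give a deterministic algorithm that runs in $O(mn+kn\log n)$ time and linear space. It makes one negative-weight shortest path computation and $O(k)$ runs of Dijkstra's algorithm. A second implementation takes $n^3/2^{\Omega(\sqrt{\log n})}$ time on dense networks. The algorithm eliminates the links one at a time, contracting each of them together with the events that have to react to it. This also yields a structure theorem. Every dynamically controllable STNU has a strategy in which each event is executed either at a fixed time or at time $\min\{C+\beta,A+\gamma\}$, where $A$ and $C$ are the endpoints of a single link. Such a strategy has size $O(n)$ and can be verified in linear time. The results extend to conditional networks, with or without contingent links, in which every label mentions only propositions observed at the endpoints of its constraint. Finally, we show that the feasible reaction times of the Planner form a box with integer upper bounds, and that the same run of the algorithm computes this box.
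\end{abstract}

\noindent\textbf{Keywords:} Dynamic Controllability, Simple Temporal Networks with Uncertainty, Conditional Temporal Networks, Shortest Paths, Reaction Time.

\section{Introduction and Motivation}\label{sect:intro}

Temporal planning and scheduling require reasoning about bounds on the distances between events. The basic model for this task is the \emph{Simple Temporal Network} (STN)~\cite{DMP91}. The Bellman--Ford algorithm decides in $O(mn)$ time whether an STN with $n$ events and $m$ constraints is consistent. A consistent STN has a solution made of one number per event, and this solution can be checked in linear time.

The agent who executes a plan, called the \emph{Planner}, seldom controls all of it. In an \emph{STN with Uncertainty} (STNU)~\cite{VF99,MMV01}, Nature chooses the durations of $k$ \emph{contingent links} within known bounds. In a \emph{Conditional STN} (CSTN)~\cite{TVP03}, Nature chooses the truth values of propositions, and these values determine which constraints apply. \emph{CSTNs with Uncertainty} (CSTNUs)~\cite{HPC12} have both features. In each model one asks whether the Planner can satisfy all constraints while using only past observations. This property is called \emph{dynamic controllability}, or \emph{dynamic consistency} in the case of CSTNs.

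Comin and Rizzi~\cite{CR16} gave a (pseudo) singly-exponential algorithm for CSTNs, based on Hyper Temporal Networks and Mean Payoff Games. They introduced the reaction time of the Planner as a parameter, showed that it may have to be exponentially small, and proposed networks with uncertainty as the next case to study. The problem for CSTNs is PSPACE-complete~\cite{CaR16}, so an efficient algorithm for CSTNUs has to restrict the use of conditions.

For STNUs the problem is polynomial, and its running time has been lowered repeatedly: to $O(n^5)$~\cite{MM05}, $O(n^4)$~\cite{M06}, $O(n^3)$~\cite{M14}, and $O(mn+k^2n+kn\log n)$~\cite{CHR18}. To our knowledge the last bound is the best one published. All these algorithms derive new constraints and add them to the network. The last one may add $\Theta(kn)$ of them, which causes the term $k^2n$. Consider a plan with $O(n)$ constraints in which a constant fraction of the activities have uncertain durations. The bound for this plan is cubic, whereas Bellman--Ford would take quadratic time if the durations were known. It is natural to ask whether uncertainty must cost this much, and whether a dynamic strategy can be as compact as a schedule.

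\subsection{Contribution}

We work with \emph{local} CSTNUs, in which the label of a constraint may mention only propositions observed at its two endpoints. Every STNU is a local CSTNU. Let $k$ be the total number of links and propositions. We prove the following results.

\begin{enumerate}
\item Dynamic controllability can be decided deterministically in $O(mn+kn\log n)$ time and $O(m+n)$ space (Theorem~\ref{thm:main}). On sparse STNUs this lowers the worst-case bound from $O(n^3)$ to $O(n^2\log n)$.
\item It can also be decided in $O(m)+n^3/2^{\Omega(\sqrt{\log n})}$ time, and every truly subcubic algorithm for the min-plus product gives a truly subcubic algorithm for it (Theorem~\ref{thm:dense}).
\item Every dynamically controllable network has a strategy in which the rule for each event refers to at most one link or proposition and contains at most two numbers. The algorithm returns such a strategy, and it can be verified in $O(m+n)$ time (Theorems~\ref{thm:main} and~\ref{thm:verify}).
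\item Each link or proposition $j$ has a critical reaction time $\hat\eps_j\in\N\cup\{\infty\}$. Unless the algorithm rejects, the network is controllable with reaction times $(\eps_j)$ exactly when $\eps_j\le\hat\eps_j$ for all $j$. In particular, there is a unique minimal set of links and propositions that have to be observed (Theorem~\ref{thm:main} and Corollary~\ref{cor:observe}).
\end{enumerate}

The algorithm rests on one operation. Consider a link from $A$ to $C$ with bounds $[l,u]$. If the constraints confine $X-C$ to an interval shorter than $u-l$, then the event $X$ has to react to $C$. We call the set of these events the \emph{cluster} of the link. We prove that, if the link is chosen in the right order, \emph{all other events may ignore it}. The link and its cluster can then be contracted into $A$. Contraction preserves controllability and never increases the number of constraints.

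\subsection{Organization}
Section~\ref{sect:background} collects the facts on shortest paths that we use. Section~\ref{sect:model} defines the networks and their strategies. Section~\ref{sect:algo} proves the contraction theorem and presents the algorithms. Section~\ref{sect:reaction} analyzes the reaction time. Section~\ref{sect:related} discusses related works, and Section~\ref{sect:conclusion} concludes.

\section{Background}\label{sect:background}

An STN is a directed graph with integer weights, in which the arc $(X,Y,w)$ stands for the constraint $Y-X\le w$. We allow loops and parallel arcs. A map $q$ from the nodes to $\RR\cup\{\pm\infty\}$ \emph{respects} the arc $(X,Y,w)$ if $q(Y)\le q(X)+w$. We shall often use the following fact: if $q$ and $q'$ respect an arc, then so do $\min\{q,q'\}$, $\max\{q,q'\}$, and $q+c$ for every $c\in\RR$.

A \emph{feasible potential} is a real-valued map that respects all arcs. It exists if and only if there is no negative cycle. In that case $d(X,Y)$ denotes the distance from $X$ to $Y$, which is $\infty$ if there is no path. The \emph{min-plus product} of two matrices $M,M'$ has entries $\min_z(M_{xz}+M'_{zy})$. We write $\MP(n)$ for the time needed to compute it for $n\times n$ matrices. Additions and comparisons have unit cost.

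\begin{Thm}\label{thm:background}
Consider graphs with $n$ nodes, $m\geq 1$ arcs and integer weights in $[-W,W]$, where $W\ge1$.
\begin{enumerate}
\item A feasible potential or a negative cycle can be found deterministically in $O(mn)$ time~\cite{Bellman58}, and by a Las Vegas algorithm in $(m+n)\log^{O(1)}(n)\log(2W)$ expected time~\cite{BNW22}.
\item Given a feasible potential, all distances from a node, or to a node, can be computed in $O(m+n\log n)$ time~\cite{Johnson77,FT87}.
\item $\MP(n)\le n^3/2^{\Omega(\sqrt{\log n})}$, deterministically~\cite{Williams14,CW16}.
\end{enumerate}
\end{Thm}

\section{Temporal Networks with Uncertainty and Local Conditions}\label{sect:model}

\begin{Def}[Local CSTNU]
A \emph{local CSTNU} has a finite set $V$ of \emph{controllable events}, $k$ \emph{sources} of uncertainty, and $m\ge1$ constraints. Source $j$ has an \emph{activation event} $A_j\in V$, two integers $l_j,u_j$, and a set $\Omega_j$ of \emph{outcomes}. It is of one of two kinds.
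\begin{itemize}
\item A \emph{contingent link} has $0\le l_j\le u_j$ and $\{l_j,u_j\}\subseteq\Omega_j\subseteq[l_j,u_j]$. It has its own \emph{contingent event} $C_j\notin V$. Under outcome $a$, this event occurs $a$ time units after $A_j$. We put $r_j(a)=a$, and we call $l_j$ and $u_j$ the \emph{extreme} outcomes.
\item A \emph{proposition} $p_j$ has $\Omega_j=\{\top,\bot\}$ and is \emph{observed} by $A_j$. No event observes two propositions. We put $l_j=u_j=0$ and $r_j(a)=0$, and we call both outcomes \emph{extreme}.
\end{itemize}
A constraint has the form $\langle Y-X\le w,\ell\rangle$. Here $X,Y$ are distinct events, $w$ is an integer, and the \emph{label} $\ell$ is a satisfiable, possibly empty, conjunction of literals. Every proposition in $\ell$ must be observed by $X$ or by $Y$.
\end{Def}

An STNU is the case in which all sources are links and $\Omega_j=[l_j,u_j]$. We write $n$ for the total number of events, so $k\le n$. We write $W\ge1$ for an upper bound on all $|w|$ and all $u_j$.

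\begin{Def}[Viable Strategy]
A \emph{scenario} is a vector $\omega\in\prod_j\Omega_j$. A \emph{strategy} $\sigma$ assigns a time $\sigma_X(\omega)\in\RR$ to every $X\in V$ in every scenario. It is \emph{viable} if, in every scenario, the event times satisfy all constraints whose labels are true.
\end{Def}

The outcome $a$ of source $j$ is revealed $r_j(a)$ time units after $A_j$. The Planner can use it after a further \emph{reaction time} $\eps_j\in[0,\infty]$. The value $\eps_j=\infty$ means that the outcome is never observed. We put
\[\theta_j\triangleq l_j+\eps_j,\]
and we call the vector $\eps=(\eps_j)$ \emph{admissible} if $\theta_j>0$ for all $j$.

\begin{Def}[Dynamic Controllability]\label{def:dc}
Let $\eps$ be admissible. The \emph{history} at time $t$ is
\[\Hst(t,\omega)\triangleq\{(j,\omega_j)\mid \sigma_{A_j}(\omega)+r_j(\omega_j)+\eps_j\le t\}.\]
The strategy $\sigma$ is \emph{$\eps$-dynamic} if $\sigma_X(\omega)=t$ and $\Hst(t,\omega)=\Hst(t,\omega')$ always imply $\sigma_X(\omega')=t$. It is \emph{strictly dynamic} if the same holds for the histories defined by $\sigma_{A_j}(\omega)+r_j(\omega_j)<t$. The network is \emph{$\eps$-DC}, or \emph{strictly DC}, if it has a viable strategy of the corresponding kind.
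\end{Def}

Both usual semantics for STNUs are covered. In the literature $l_j>0$ is assumed. Then $\eps=0$ is the instantaneous semantics of~\cite{M06,M14}, and strict DC is the semantics of~\cite{MMV01,H09}. We reduce strict DC to $\eps$-DC in Section~\ref{sect:reaction}.

\begin{Rem}
Some authors allow a contingent event $C$ to activate another link, whose lower bound is at least $1$. Under the two usual semantics this is no more general. Activate that link by a new controllable event constrained to occur at $C+c$, and subtract $c$ from its bounds. Take $c=0$ for the instantaneous semantics and $c=1$ for the strict one.
\end{Rem}

\begin{Ex}\label{ex:one}
Take two links with bounds $[1,10]$ and $[2,5]$, and the constraints $C_1-A_2\le0$ and $C_2-C_1\le9$. The strategy $A_1=0$, $A_2=\min\{C_1+4,\,A_1+10\}$ is viable. It is $\eps$-dynamic whenever $\eps_1\le4$, whatever the value of $\eps_2$.
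\end{Ex}

We use a reformulation of Definition~\ref{def:dc}, analogous to the difference-set formulation for CSTNs~\cite{TVP03,CR16}. For outcomes $a\ne b$ let $s_j(a,b)\triangleq\min\{r_j(a),r_j(b)\}+\eps_j$, and let $s_j(a,a)\triangleq\infty$. Thus $s_j\ge\theta_j$. Put
\[T_\sigma(\omega,\omega')\triangleq\min_j\big(\sigma_{A_j}(\omega)+s_j(\omega_j,\omega'_j)\big),\]
with $\min\emptyset=\infty$.

\begin{Lem}\label{lem:D}
A strategy $\sigma$ is $\eps$-dynamic if and only if, for all scenarios $\omega,\omega'$ and all $X\in V$,
\begin{equation}\tag{D}
\min\{\sigma_X(\omega),T\}=\min\{\sigma_X(\omega'),T\},\qquad\text{where }T=T_\sigma(\omega,\omega').
\end{equation}
\end{Lem}
\begin{proof}
($\Rightarrow$) We may assume that the two schedules differ. Let $t$ be the first time at which some $X\in V$ is executed in exactly one of them. The histories at $t$ differ, so some pair $(j,a)$ lies in exactly one history. In that scenario $A_j$ is executed before $t$, because $\theta_j>0$. Hence $A_j$ has the same time in both scenarios. It follows that $\omega_j\ne\omega'_j$ and that $T\le t$. This proves (D).

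($\Leftarrow$) Let $t=\sigma_X(\omega)$, and let the histories at $t$ be equal. Suppose that $T\le t$, and let $j$ attain $T$. Then $\sigma_{A_j}(\omega)<T$, so $A_j$ has the same time in both scenarios. Of the distinct outcomes $\omega_j$ and $\omega'_j$, one that is revealed first lies in exactly one of the histories at $t$, a contradiction. Hence $t<T$, and (D) gives $\sigma_X(\omega')=t$.
\end{proof}

\begin{Rem}
For CSTNs, \cite{TVP03,CR16} require $\sigma_X(\omega')=\sigma_X(\omega)$ as soon as the strict history of $X$ in $\omega$ does not contradict $\omega'$. The first half of the proof, applied to strict histories, shows that every strictly dynamic strategy has this property. Thus strict DC coincides with their dynamic consistency on local CSTNs.
\end{Rem}

\begin{Def}[Forest Strategy]\label{def:forest}
A \emph{forest strategy} gives each $X\in V$ one of the following rules:
\begin{itemize}
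\item[(i)] $X=c$ for a constant $c$;
\item[(ii)] $X=\min\{C_j+\beta,\,A_j+\gamma\}$ for a link $j$, where $\beta\ge\eps_j$ and $\gamma>0$;
\item[(iii)] $X=A_j+c_{\omega_j}$ for a proposition $j$, where $c_\top,c_\bot\ge\eps_j$.
\end{itemize}
In cases (ii) and (iii), $A_j$ is the \emph{parent} of $X$. The parent relation must be acyclic.
\end{Def}

In the terminology of~\cite{CR16}, rule (ii) executes $X$ at the earliest time allowed by a hyperarc with two heads.

\begin{Lem}\label{lem:rule}
Suppose that, in a strategy $\sigma$, the event $X$ follows rule (ii) or (iii) for source $j$. If (D) holds at $A_j$, then it holds at $X$. In particular, forest strategies are $\eps$-dynamic.
\end{Lem}
\begin{proof}
Write $\sigma_X(\omega)=\sigma_{A_j}(\omega)+o(\omega_j)$, so that $o>0$, and let $s=s_j(\omega_j,\omega'_j)$. We claim that $\min\{o(\omega_j),s\}=\min\{o(\omega'_j),s\}$. This is clear if $\omega_j=\omega'_j$. Otherwise, both sides equal $\min\{\gamma,s\}$ under rule (ii), and both equal $s$ under rule (iii).

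If $A_j$ is executed before $T$ in neither scenario, then the same is true of $X$. Otherwise $A_j$ has the same time in both scenarios and $T\le\sigma_{A_j}(\omega)+s$, so the claim gives (D) at $X$. The last assertion follows by induction along the parent relation.
\end{proof}

We now represent the constraints by a graph in which no path can pass through an uncertain event.

\begin{Def}[Distance Graph]
The nodes of the \emph{distance graph} $G$ are the controllable events and the \emph{ports} of the sources. Each port $Z$ of source $j$ has an \emph{offset} $\delta_Z(a)$ for every $a\in\Omega_j$.
\begin{itemize}
\item A link has a \emph{tail port} $C_j^-$ and a \emph{head port} $C_j^+$. Both have offset $a$.
\item A proposition has a tail port $q^-$ and a head port $q^+$ for each of its two literals $q$. Both have offset $0$ if $a$ makes $q$ true. Otherwise $q^-$ has offset $+\infty$ and $q^+$ has offset $-\infty$.
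\end{itemize}
The ports $C_j^-,C_j^+$ are \emph{twins}, and so are $q^-,q^+$. The constraint $\langle Y-X\le w,\ell\rangle$ becomes an arc $(X',Y',w)$. Here $X'=C_j^-$ if $X=C_j$, $X'=q^-$ if $\ell$ contains a literal $q$ observed by $X$, and $X'=X$ otherwise. The node $Y'$ is defined in the same way, using head ports.
\end{Def}

The graph has $O(n)$ nodes. No arc enters a tail port, and no arc leaves a head port. Given a strategy and a scenario, the \emph{time} of a node is $t(X)=\sigma_X(\omega)$ for $X\in V$, and $t(Z)=\sigma_{A_j}(\omega)+\delta_Z(\omega_j)$ for a port $Z$ of $j$. A strategy is viable if and only if $t$ respects all arcs in every scenario.

From now on, a \emph{network} is any graph of this form together with its sources. If $G$ has a negative cycle, then there is no viable strategy. We use two properties of the offsets of source $j$: the minimum offset of a tail port is $l_j$, and the maximum offset of a head port is $u_j$. Both are attained at extreme outcomes.

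\section{Algorithmics of Dynamic Controllability}\label{sect:algo}

Throughout this section $\eps$ is admissible. In Subsections~\ref{sub:clusters} and~\ref{sub:contraction}, the graph $G$ has no negative cycle.

\subsection{Deadlines, Release Times and Clusters}\label{sub:clusters}

\begin{Def}[Cluster]
The \emph{deadline} and the \emph{release time} of a node $Z$ with respect to source $j$ are
\[D_j(Z)\triangleq l_j+\min_F d(F,Z),\qquad R_j(Z)\triangleq u_j-\min_E d(Z,E),\]
where $F$ ranges over the tail ports of $j$ and $E$ over its head ports. The \emph{cluster} of $j$ is
\[B_j\triangleq\{X\in V\mid D_j(X)<R_j(X)\}.\]
\end{Def}

By the triangle inequality, both $D_j$ and $R_j$ respect all arcs. They are finite on $B_j$. When $j$ is fixed, we write $A,D,R,B$ for $A_j,D_j,R_j,B_j$.

\begin{Lem}\label{lem:bounds}
Let $\sigma$ be viable and $\eps$-dynamic, and fix a source $j$.
\begin{itemize}
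\item[(a)] Let two scenarios differ only in source $j$. Then $\sigma_A$ is the same in both. Every $X\in V$ that is executed before $\sigma_A+\theta_j$ in one of them has the same time in both.
\item[(b)] For every node $Z$ there is an extreme outcome $a$ such that $t(Z)\le\sigma_A+D(Z)$ whenever $\omega_j=a$. There is also an extreme outcome $b$ such that $t(Z)\ge\sigma_A+R(Z)$ whenever $\omega_j=b$.
\item[(c)] If $Z$ is a controllable event or a tail port of another source, then $t(Z)\ge\sigma_A+\min\{R(Z),\theta_j\}$ in every scenario.
\end{itemize}
\end{Lem}
\begin{proof}
(a) Apply (D), using $T\ge\sigma_A(\omega)+\theta_j>\sigma_A(\omega)$.

(b) If $D(Z)$ is finite, choose a tail port $F$ that attains it and an extreme outcome $a$ with $\delta_F(a)=l_j$. Then sum the constraints along a shortest path from $F$ to $Z$. The second claim is symmetric.

(c) Suppose that the inequality fails in some scenario. Let $X=Z$ if $Z\in V$, and otherwise let $X$ be the activation event of the source of $Z$. Then $\sigma_X\le t(Z)<\sigma_A+\theta_j$. Change the outcome of $j$ to the outcome $b$ of part (b). By (a), this changes neither $\sigma_A$ nor $\sigma_X$, so it does not change $t(Z)$. Hence $t(Z)<\sigma_A+R(Z)$ still holds, contrary to (b).
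\end{proof}

The next notion determines the order in which the sources are eliminated.

\begin{Def}[Free Source]
A source $i\ne j$ \emph{blocks} $j$ if $R_j(Z)>l_j$, where $Z$ is $A_i$ or some tail port of $i$. A source is \emph{free} if no source blocks it.
\end{Def}

\begin{Lem}\label{lem:cycle}
If the blocking relation has a cycle, then the network is not $\eps$-DC.
\end{Lem}
\begin{proof}
Let $\sigma$ be viable and $\eps$-dynamic, and let $i$ block $j$ through the node $Z$. Put $K_i=\sigma_{A_i}+l_i$ and $K_j=\sigma_{A_j}+l_j$. We claim that in every scenario
\begin{equation}\label{eq:order}
K_i\ge K_j+\min\{R_j(Z)-l_j,\ \eps_j+l_i\}.
\end{equation}
Suppose that this fails in $\omega$. Then
\[\sigma_{A_i}+l_i<\sigma_{A_j}+R_j(Z)\quad\text{and}\quad\sigma_{A_i}<\sigma_{A_j}+\theta_j.\]
First change the outcome of $j$ to the outcome $b$ that Lemma~\ref{lem:bounds}(b) provides for $Z$. By Lemma~\ref{lem:bounds}(a), neither activation time changes. Next change the outcome of $i$, if necessary, so that $t(Z)\le\sigma_{A_i}+l_i$. This does not change $\sigma_{A_i}$. In the resulting scenario,
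\[\sigma_{A_j}+R_j(Z)\le t(Z)\le\sigma_{A_i}+l_i.\]
Since $R_j(Z)>0$, we get $\sigma_{A_j}<\sigma_{A_i}+\theta_i$. By Lemma~\ref{lem:bounds}(a) for source $i$, the second change did not affect $\sigma_{A_j}$ either. Thus $\sigma_{A_j}+R_j(Z)\le\sigma_{A_i}+l_i$ holds in $\omega$, a contradiction. This proves~\eqref{eq:order}.

So $K_i\ge K_j$, and the inequality is strict if $\eps_j+l_i>0$. Around a cycle, the quantities $\eps_j+l_i$ add up to $\sum_j\theta_j>0$. Hence one of the inequalities on the cycle is strict, which is impossible.
\end{proof}

\subsection{Contracting a Source}\label{sub:contraction}

Let $j$ be free. We say that $j$ \emph{passes} if it satisfies three tests:
\begin{itemize}
\item[(T1)] $R(A)\le0\le D(A)$;
\item[(T2)] $d(F,E)\ge0$ for every tail port $F$ of $j$ and its twin $E$;
\item[(T3)] $\hat\eps_j\ge0$, where $\hat\eps_j\triangleq\min_{X\in B}(D(X)-l_j)$.
\end{itemize}
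Here $\hat\eps_j=\infty$ if $B$ is empty. If $j$ passes, then $B$ contains no activation event. Indeed, $A\notin B$ by (T1). Moreover, every $X\in B$ has $R(X)>D(X)\ge l_j$, whereas $R(A_i)\le l_j$ for all $i\ne j$.

\begin{Def}[Contraction]
Let $j$ be free and pass. Let $S$ consist of $B$ and the ports of $j$. The nodes outside $S$ are the \emph{survivors}. The network $G/j$ has the survivors as its nodes, and it has all sources except $j$. Each arc $(X,Y,w)$ of $G$ is treated as follows:
\begin{itemize}
\item if $X,Y\notin S$, it is kept;
\item if $X\in S$ and $Y\notin S$, it is replaced by $(A,Y,w+D(X))$;
\item if $X\notin S$ and $Y\in S$, it is replaced by $(X,A,w-R(Y))$;
\item if $X,Y\in S$, it is deleted.
\end{itemize}
\end{Def}

\begin{Ex}
The graph of Example~\ref{ex:one} has the arcs $(A_2,C_1^+,0)$ and $(C_1^-,C_2^+,9)$. Source $2$ blocks source $1$, because $R_1(A_2)=10>l_1$. Source $2$ is free and has an empty cluster, so $\hat\eps_2=\infty$. Contracting it turns the second arc into $(C_1^-,A_2,4)$. Now $D_1(A_2)=5<R_1(A_2)$. Hence $B_1=\{A_2\}$ and $\hat\eps_1=4$.
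\end{Ex}

\begin{Lem}\label{lem:contract}
Let $j$ be free and pass.
\begin{itemize}
\item[(a)] Let $q$ be a map on the survivors that respects the kept arcs, with $q(A)$ finite and $q\le q(A)+D$. Then $\max\{q,\,q(A)+R\}$ respects all arcs of $G/j$.
\item[(b)] If $\pi$ is a feasible potential of $G$, then $\max\{\min\{\pi,\,\pi(A)+D\},\,\pi(A)+R\}$ is a feasible potential of $G/j$.
\item[(c)] The distances in $G/j$ are $d'(X,Y)=\min\{d(X,Y),\,f(X)+g(Y)\}$, where
\[f(X)=\min\{d(X,A),-R(X)\},\qquad g(Y)=\min\{d(A,Y),D(Y)\}.\]
\end{itemize}
\end{Lem}
\begin{proof}
(a) Let $q'=\max\{q,q(A)+R\}$. This map respects the kept arcs, and $q'(A)=q(A)$ by (T1). On the survivors we have $R\le D$. For controllable events this is the definition of $B$. Surviving tail ports have $D=\infty$, and surviving head ports have $R=-\infty$. Therefore
\[q'(A)+R\le q'\le q'(A)+D.\]
For a new arc $(A,Y,w+D(X))$ we obtain $q'(Y)\le q'(A)+D(Y)\le q'(A)+D(X)+w$. For a new arc $(X,A,w-R(Y))$ we obtain $q'(X)+w\ge q'(A)+R(X)+w\ge q'(A)+R(Y)$.

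(b) Apply (a) to $q=\min\{\pi,\pi(A)+D\}$. By (T1), $q(A)=\pi(A)$.

(c) By (b), distances in $G/j$ are well defined. Consider a path of $G$ between two survivors. Each maximal segment of it inside $S$ lies in $B$. Say the segment goes from $X_1$ to $X_2$. In $G/j$ the segment is replaced by a visit to $A$, and its weight is replaced by
\[D(X_2)-R(X_1)\le D(X_1)+d(X_1,X_2)-R(X_1)<d(X_1,X_2).\]
Hence $d'\le d$. Next, cut a path that attains $D(Y)$ at its last node in $S$. This shows $d'(A,Y)\le D(Y)$. Symmetrically, $d'(X,A)\le-R(X)$. So $d'$ is at most the stated value.

Conversely, take a simple shortest path from $X$ to $Y$ in $G/j$. If it avoids $A$, then it uses only kept arcs and has weight at least $d(X,Y)$. Otherwise, split it at $A$. In the second part only the first arc can be new. Since $D$ respects all arcs of $G$, this part has weight at least $g(Y)$. Symmetrically, the first part has weight at least $f(X)$.
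\end{proof}

The next theorem is the main step of the paper.

\begin{Thm}[Contraction Theorem]\label{thm:contract}
Let $j$ be free. Then $G$ is $\eps$-DC if and only if $j$ passes, $\eps_j\le\hat\eps_j$, and $G/j$ is $\eps$-DC for the remaining reaction times.

Under these conditions, every viable $\eps$-dynamic strategy for $G/j$ extends to one for $G$ by executing each $X\in B$ at time $\sigma_A+o_X(\omega_j)$, where
\begin{equation}\label{eq:offset}
o_X(a)\triangleq\min\{R(X),H_a(X)\},\qquad H_a(Z)\triangleq\min_F\big(\delta_F(a)+d(F,Z)\big),
\end{equation}
and $F$ ranges over the tail ports of $j$.
\end{Thm}
\begin{proof}
($\Rightarrow$) Let $\sigma$ be viable and $\eps$-dynamic for $G$.

\emph{The tests.} Lemma~\ref{lem:bounds}(b) with $Z=A$ gives (T1). Two twin ports have the same finite time in some scenario, which gives (T2). For $X\in B$, Lemma~\ref{lem:bounds}(b) and (c) give
\[\min\{R(X),\theta_j\}\le D(X)<R(X).\]
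Hence $D(X)\ge\theta_j$. This proves (T3) and $\eps_j\le\hat\eps_j$.

\emph{A strategy for $G/j$.} Let $a,b$ be the extreme outcomes of $j$. For a scenario $\eta$ of the other sources, put $\sigma^a(\eta)=\sigma(\eta,a)$ and $\sigma^b(\eta)=\sigma(\eta,b)$. For $X\in V\setminus B$ define
\[\mu_X\triangleq\min\{\sigma^a_X,\sigma^b_X\},\qquad \sigma'_X\triangleq\max\{\mu_X,\ \mu_A+R(X)\}.\]
By Lemma~\ref{lem:bounds}(a), $\mu_A=\sigma^a_A=\sigma^b_A$.

\emph{Viability.} Fix $\eta$, and let $t$ give the times of the survivors under $\mu$. Then $t$ is the minimum of the times under $\sigma^a$ and under $\sigma^b$, also on the ports. So $t$ respects the kept arcs. By Lemma~\ref{lem:bounds}(b) we have $t\le\mu_A+D$. By Lemma~\ref{lem:bounds}(c),
\begin{equation}\label{eq:floor}
t(Z)\ge\mu_A+\min\{R(Z),\theta_j\}
\end{equation}
for all surviving controllable events and tail ports $Z$.

Since $j$ is free and satisfies (T1), we have $R\le l_j\le\theta_j$ on all activation events and all surviving tail ports. On these nodes, \eqref{eq:floor} gives $t\ge\mu_A+R$. The same inequality holds on surviving head ports, where $R=-\infty$. Consequently, passing from $\mu$ to $\sigma'$ moves no activation event and no port, and the times of \emph{all} survivors under $\sigma'$ are given by $\max\{t,\mu_A+R\}$. By Lemma~\ref{lem:contract}(a), $\sigma'$ is viable.

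\emph{Dynamicity.} Fix $\eta,\eta'$. Since no activation event has moved,
\[T\triangleq T_{\sigma'}(\eta,\eta')=T_\mu(\eta,\eta')=\min\{T_{\sigma^a}(\eta,\eta'),\,T_{\sigma^b}(\eta,\eta')\}.\]
The equalities (D) for $\sigma^a$ and for $\sigma^b$ remain true when their thresholds are lowered to $T$. Taking their minimum gives (D) for $\mu$.

If $R(X)\le0$, then $\sigma'_X=\mu_X$ by~\eqref{eq:floor}, so (D) holds at $X$. If $R(X)>0$, then
\[\min\{\sigma'_X,T\}=\max\Big\{\min\{\mu_X,T\},\ \min\big\{\min\{\mu_A,T\}+R(X),\,T\big\}\Big\},\]
and the right-hand side is the same in $\eta$ and in $\eta'$. So $\sigma'$ is $\eps$-dynamic.

\smallskip
($\Leftarrow$) Let $\sigma'$ be viable and $\eps$-dynamic for $G/j$. Define $\sigma$ by letting the surviving events follow $\sigma'$ and by using~\eqref{eq:offset} on $B$.

\emph{Viability.} Fix a scenario with $\omega_j=a$, and put $o_Z=\delta_Z$ for the ports $Z$ of $j$. Every $Z\in S$ then has time $\sigma_A+o_Z(a)$. The kept arcs are respected.

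We have $o_X(a)\ge D(X)$ if $X$ lies in $B$ or is a tail port of $j$. We have $o_Y(a)\le R(Y)$ if $Y$ lies in $B$ or is a head port of $j$. Hence every arc with exactly one endpoint in $S$ is implied by its replacement in $G/j$.

It remains to consider an arc $(X,Y,w)$ inside $S$. We claim that $o_Y(a)\le H_a(Y)$. For $Y\in B$ this holds by definition. Let $Y$ be a head port, and let $F$ be a tail port of $j$. If they are twins, then $\delta_Y(a)\le\delta_F(a)+d(F,Y)$ by (T2). Otherwise they belong to opposite literals, so $\delta_Y(a)=-\infty$ or $\delta_F(a)=+\infty$, and the same inequality holds. This proves the claim. Both $R$ and $H_a$ respect the arc, so
\[o_Y(a)\le\min\{R(Y),H_a(Y)\}\le\min\{R(X),H_a(X)\}+w\le o_X(a)+w.\]
The last step uses $H_a(X)=\delta_X(a)$ when $X$ is a tail port.

\emph{Dynamicity.} All activation events survive, so $T_\sigma$ is at most the corresponding value of $T_{\sigma'}$. Thus (D) holds at the surviving events, including $A$. Let $X\in B$. If $j$ is a link, then~\eqref{eq:offset} is rule (ii) of Definition~\ref{def:forest}, with $\beta=D(X)-l_j\ge\eps_j$ and $\gamma=R(X)>0$. If $j$ is a proposition, then it is rule (iii), because $o_X\ge D(X)\ge\eps_j$. Lemma~\ref{lem:rule} gives (D) at $X$.
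\end{proof}

\subsection{An $O(mn+kn\log n)$ Time Algorithm}

\begin{Thm}\label{thm:main}
Given a local CSTNU, Algorithm~\ref{algo:main} either returns \texttt{NO}, or returns a vector $\hat\eps\in(\N\cup\{\infty\})^k$ and a strategy $\sigma$ of size $O(n)$. The following hold for every admissible $\eps$.
\begin{enumerate}
\item If the answer is \texttt{NO}, then the network is not $\eps$-DC.
\item Otherwise, the network is $\eps$-DC if and only if $\eps_j\le\hat\eps_j$ for all $j$. In that case $\sigma$ is a viable $\eps$-dynamic forest strategy.
\end{enumerate}
The algorithm computes one feasible potential and then takes $O(k(m+n\log n))$ time. In particular, it runs deterministically in $O(mn+kn\log n)$ time and $O(m+n)$ space.
\end{Thm}

\begin{algorithm}[htb]
\caption{\texttt{check\_DC}}\label{algo:main}
\KwIn{a local CSTNU with distance graph $G$}
compute a feasible potential $\pi$ of $G$, and \Return \texttt{NO} if there is none\;
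start with an empty stack\;
\While{$G$ has a source}{
  \lIf{the stack is empty}{push any source}
  $j\leftarrow$ top of the stack\;
  using $\pi$, compute the distances from the tail ports and to the head ports of $j$\;
  \eIf{some source $i$ blocks $j$}{
    \leIf{$i$ is on the stack}{\Return \texttt{NO}}{push $i$}
  }{
    \lIf{$j$ does not pass}{\Return \texttt{NO}}
    record $\hat\eps_j$ and the rules~\eqref{eq:offset} for the events of $B_j$\;
    $\pi\leftarrow\max\{\min\{\pi,\,\pi(A_j)+D_j\},\,\pi(A_j)+R_j\}$\;
    $G\leftarrow G/j$, and pop $j$\;
  }
}
give every remaining event $X$ the rule $X=\pi(X)$\;
\Return $\hat\eps$ and the rules\;
\end{algorithm}

\paragraph{Description of Algorithm~\ref{algo:main}.}
The algorithm follows the blocking relation until it reaches a free source or closes a cycle. It tests and contracts the free source, and it repairs the potential by a pointwise formula. The reaction times are never consulted.

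\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:contract}(b), $\pi$ is always a feasible potential of the current graph. By Theorem~\ref{thm:contract}, the following invariant holds. The input is $\eps$-DC if and only if the current network is $\eps$-DC and $\eps_j\le\hat\eps_j$ for every contracted source $j$.

Moreover, each source on the stack is blocked, in the current graph, by the source directly above it. This is true at the moment of the push. It stays true, because the activation events and ports of the remaining sources survive each contraction, and their distances do not increase by Lemma~\ref{lem:contract}(c).

If the algorithm finds a blocking source on the stack, then the blocking relation has a cycle, and \texttt{NO} is correct by Lemma~\ref{lem:cycle}. If a free source does not pass, then \texttt{NO} is correct by Theorem~\ref{thm:contract}. If the loop ends, then the current network is an STN with solution $\pi$, so the invariant gives the equivalence in item~2. Undoing the contractions with Theorem~\ref{thm:contract} shows that the returned strategy is viable and $\eps$-dynamic. The parent of each event survives longer than the event itself, so this is a forest strategy. All weights remain integers, and hence so do the finite values $\hat\eps_j$.

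Each source is pushed at most once and popped at most once, so there are $O(k)$ iterations. An iteration makes at most four shortest path computations and does $O(m+n)$ further work. The graph always has $O(n)$ nodes and at most $m$ arcs. Theorem~\ref{thm:background} gives the time bounds. Only the current graph, the stack and $O(n)$ numbers are stored.
\end{proof}

With the Las Vegas algorithm of Theorem~\ref{thm:background}, the expected time is $O(k(m+n\log n))$ plus a near-linear term. The next lemma shows that the unit-cost model hides no growth of the numbers.

\begin{Lem}\label{lem:size}
If the initial potential is bounded by $O(nW)$, as shortest path potentials are, then all finite numbers in Algorithm~\ref{algo:main} have absolute value $O(n^2W)$.
\end{Lem}
\begin{proof}
Give every node mass $M=1$, and at each contraction add the total mass $M(S)$ to that of $A$. We show by induction that every arc $(X,Y,w)$ satisfies
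\[-2WM(Y)\le w\le2WM(X),\]
and that moreover $w\ge-W$ if $Y$ is a port, and $w\le W$ if $X$ is a port.

Let $Y\in B$, and take a simple path that attains $R(Y)$. Along each of its arcs, $R$ increases by exactly the weight of the arc and $D$ by at most that weight. So the path stays in $S$. Summing the lower bounds along it, and using $u_j\le W$, gives
\[0\le D(Y)<R(Y)\le2W(M(S)-M(Y)).\]
On a tail port of $j$ we have $D=l_j\in[0,W]$, and on a head port $R=u_j\in[0,W]$. Thus replacing the head of an arc lowers its weight to no less than $-2WM(S)$, and replacing the tail raises it to no more than $2WM(S)$. The invariant follows.

The total mass is $O(n)$, so all simple paths have weight $O(nW)$ in absolute value. Each of the at most $n$ contractions increases $\max|\pi|$ by $O(nW)$.
\end{proof}

\subsection{Dense Networks and Verification}

\begin{Thm}\label{thm:dense}
For every integer $1\le b\le n$, the output described in Theorem~\ref{thm:main} can be computed in time
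\[O\big(m+\MP(n)\log n+n^2b+(n/b)^3\MP(b)\big).\]
In particular, $O(m)+n^3/2^{\Omega(\sqrt{\log n})}$ time suffices. If $\MP(n)=O(n^{3-\kappa})$ for some $0<\kappa<1$, then $O(m+n^{3-\kappa/(1+\kappa)})$ time suffices.
\end{Thm}
\begin{proof}
Compute the distance matrix of $G$ by $O(\log n)$ min-plus squarings. A negative diagonal entry reveals a negative cycle. If there is none, then $\pi(Y)=\min_Xd(X,Y)$ is a feasible potential.

Now run Algorithm~\ref{algo:main} on this matrix. An iteration needs only the rows and columns of $A_j$ and of the ports of $j$, and $O(n)$ further time. By Lemma~\ref{lem:contract}(c), a contraction replaces each surviving entry $d(X,Y)$ by $\min\{d(X,Y),f(X)+g(Y)\}$, where $f$ and $g$ are obtained from these rows and columns.

We store the pairs $(f,g)$ and apply them in batches of $b$. A current row or column then costs $O(nb)$ time, for a total of $O(n^2b)$. Applying a batch is a min-plus product of an $O(n)\times b$ matrix and a $b\times O(n)$ matrix, which costs $O((n/b)^2\MP(b))$. There are at most $n/b$ batches. For the last two claims, take $b=\lceil\sqrt n\rceil$ and $b=\lceil n^{1/(1+\kappa)}\rceil$, respectively.
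\end{proof}

Forest strategies certify controllability as cheaply as potentials certify consistency.

\begin{Thm}\label{thm:verify}
Whether a given forest strategy is viable can be decided in $O(m+n)$ time.
\end{Thm}
\begin{proof}
Build a tree whose root is an artificial node at time $0$. The events with rule (i) are children of the root. The ports of source $j$, and the events whose rule refers to $j$, are children of $A_j$. The time of a node is the sum of the offsets on its path to the root, and each offset depends on at most one source.

Consider an arc $(X,Y,w)$, and let $Z$ be the lowest common ancestor of $X$ and $Y$. No source affects two of the offsets on the paths from $X$ and $Y$ up to $Z$, with one possible exception: the two children of $Z$ on these paths may share a source. So the largest value of $t(Y)-t(X)$ is the sum of the largest offsets on the path of $Y$, minus the sum of the smallest offsets on the path of $X$. In the exceptional case, the two top terms are replaced by the largest difference of their offsets.

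This difference is maximized at an extreme outcome. For a proposition there are no other outcomes. For a link, both offsets have the form $\min\{a+\beta,\gamma\}$ with $\gamma\le\infty$, and the difference of two such functions is monotone in $a$. With prefix sums and constant-time ancestor queries~\cite{BF00,BF04}, each arc is checked in $O(1)$ time after $O(n)$ preprocessing.
\end{proof}

\section{Exact Analysis of the Reaction Time}\label{sect:reaction}

Theorem~\ref{thm:main} shows that reacting faster to one source never compensates for reacting too slowly to another. Setting reaction times to $\infty$ gives the following consequence.

\begin{Cor}\label{cor:observe}
Let a local CSTNU be $\eps$-DC, and let $O$ be a set of sources. The network remains controllable when all sources outside $O$ are made unobservable if and only if $O\supseteq\{j\mid\hat\eps_j<\infty\}$.
\end{Cor}

It remains to treat the strict semantics, in which reactions may be arbitrarily fast but not instantaneous.

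\begin{Thm}\label{thm:strict}
A local CSTNU is strictly DC if and only if it is $\eps$-DC for $\eps=(1,\dots,1)$. Hence strict DC can be decided within the bounds of Theorems~\ref{thm:main} and~\ref{thm:dense}, and a strictly DC network has a viable, strictly dynamic forest strategy.
\end{Thm}
\begin{proof}
($\Leftarrow$) Let $\sigma$ be $(1,\dots,1)$-dynamic. Let $t=\sigma_X(\omega)$, and let the strict histories of $\omega$ and $\omega'$ at $t$ be equal. Suppose that $T=T_\sigma(\omega,\omega')\le t$, and let $j$ attain $T$. Then $A_j$ has the same time in both scenarios, and one of the distinct outcomes $\omega_j,\omega'_j$ is revealed at time $T-1<t$. So the strict histories differ, a contradiction. Hence $t<T$, and (D) gives $\sigma_X(\omega')=t$.

($\Rightarrow$) Let $\sigma$ be viable and strictly dynamic. Restrict every source to its extreme outcomes. This leaves finitely many scenarios, and it does not affect the run of Algorithm~\ref{algo:main}. Choose $e>0$ smaller than every positive number of the form
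\[\sigma_X(\omega)-\sigma_{A_j}(\omega')-r_j(\omega'_j).\]
At every execution time, the strict histories coincide with the histories for $\eps=(e,\dots,e)$. So the restricted network is $(e,\dots,e)$-DC. By Theorem~\ref{thm:main}, the algorithm does not return \texttt{NO}, and $\hat\eps_j\ge e>0$ for all $j$. Each $\hat\eps_j$ is an integer or $\infty$, so $\hat\eps_j\ge1$. Now apply Theorem~\ref{thm:main} to the original network.
\end{proof}

Both the running time and the bound on the reaction time depend on locality. Without it, a dynamically consistent CSTN with integer weights and $k$ propositions may require a reaction time of $2^{-\Omega(k)}$. Moreover, dynamic consistency is then coNP-hard even if every label is a single literal~\cite{CR16}.

\section{Related Works}\label{sect:related}

The closest algorithms are those of Morris~\cite{M14} and of Cairo, Hunsberger and Rizzi~\cite{CHR18}. Hunsberger and Posenato~\cite{HP22} made the latter faster in practice, with the same worst-case bound. We borrow several ideas from this line of work. Lemma~\ref{lem:bounds}(c) is a form of the unordered reduction of~\cite{MMV01}. Interrupting the work on one link in order to finish another, and rejecting when the interruptions form a cycle, is the control structure of~\cite{M14,CHR18}. Maintaining a potential so that Dijkstra's algorithm can be used also comes from~\cite{CHR18}.

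Those algorithms add constraints that every dynamic strategy satisfies. A contraction imposes constraints that some dynamic strategies may violate, and Theorem~\ref{thm:contract} shows that controllability is nevertheless preserved. This is what keeps the graph small. Accordingly, our algorithm returns one strategy. It does not compute a dispatchable network~\cite{M14}, which retains the Planner's freedom of choice. The contraction is reminiscent of Edmonds' algorithm for optimum branchings~\cite{Edmonds67}. Delaying rank-one updates, as in Theorem~\ref{thm:dense}, is a standard technique in dynamic matrix algorithms~\cite{Sankowski04}.

Comin and Rizzi~\cite{CR16} introduced $\eps$-dynamic consistency and expressed it by multi-head hyperarcs. This makes dynamic strategies closed under pointwise minimum, a property that we use in Theorem~\ref{thm:contract}. Strongly polynomial algorithms for Mean Payoff Games have recently been announced by OpenAI and refined by Comin; see~\cite{Comin26}. They remove the dependence on the weights from the approach of~\cite{CR16}, but that approach still builds one copy of the network per scenario. For general CSTNUs, Bhargava and Williams~\cite{BW19} give a PSPACE upper bound. We are not aware of an earlier polynomial algorithm for local CSTNs or local CSTNUs.

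Observation delays were studied by Bhargava, Muise, Vaquero and Williams~\cite{BMVW18}, and the choice of the events to observe by Bit-Monnot, Ghallab and Ingrand~\cite{BGI16}. Both papers use search. When links are activated by controllable events, Theorem~\ref{thm:main} and Corollary~\ref{cor:observe} give the optimal delays and the optimal set of observations directly. Bit-Monnot and Morris~\cite{BM23} gave a polynomial algorithm for partially observable STNUs. Their model also allows unobserved events to activate further links, a case that we do not treat.

\section{Conclusion}\label{sect:conclusion}

We have shown that a free source of uncertainty can be contracted together with its cluster without affecting dynamic controllability. This gives an $O(mn+kn\log n)$ time algorithm for STNUs and for CSTNUs with local labels, and an $o(n^3)$ time algorithm for dense networks. It also gives strategies of linear size and the exact reaction time allowed for every source.

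Since controllability has certificates that can be checked in linear time, we ask whether it can be decided in near-linear time, as the consistency of STNs can. We also leave open whether contraction extends to chains of unobserved links.

\end{document}
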